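\documentclass[reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
 \newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dom}{\mathfrak D}
\newcommand{\Lv}{\mathfrak L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mass}{\operatorname{mass}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\begin{flushleft}
{\Large {\bf Injectivity of stochastic integral mappings
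of infinitely divisible distributions}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent {\bf Abstract.}
Let $\Phi_f(\mu)$ be the law of the integral of a nonrandom function $f$ with
respect to a L\'evy process on $\R^d$ with law $\mu$ at time $1$. The problem of
deciding when $\Phi_f(\mu)$ determines $\mu$ is treated. Suppose that $\Phi_f$ is
defined on all infinitely divisible distributions and that $f$ satisfies a
logarithmic moment condition of some positive order. It is proved that $\Phi_f$ is
one-to-one if and only if the even and odd Mellin transforms of $f$ are outer
functions in the strip $0<\re z<2$. This amounts to one explicit equality;
absence of zeros is not sufficient. More generally, the inner factors of the
Mellin transforms decide whether the law of one integral determines the law of
another. Necessary and sufficient conditions are also given for improper
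integrals of functions with exponential or power tails. The logarithmic moment
condition is shown to be best possible.

\medskip
\noindent {\small 2020 {\it Mathematics Subject Classification}. 60E07, 60G51,
60H05, 30J05, 45E10.}

\bigskip
\section{Introduction}

Let $f$ be a real measurable function on $(a,b)$, $-\infty\le a<b\le\infty$, and
let $X^{(\mu)}$ be the random measure of a L\'evy process on $\R^d$ whose unit
increments have distribution $\mu$. The stochastic integral mapping
\[
\Phi_f(\mu)=\mathcal L\left(\int_{a+}^{b-}f(s)X^{(\mu)}(ds)\right),
\]
where $\mathcal L$ stands for the law, is treated for general $f$ in Sato (2007).
That paper describes the domain $\Dom(\Phi_f)$, finds all $f$ for which it is the
whole class $ID(\R^d)$ of infinitely divisible distributions, and shows that
$\Phi_f$ acts on L\'evy measures by
\begin{equation}\label{1.1}
\Psi_f(\nu)(B)=\int_{\R\setminus\{0\}}\nu(u^{-1}B)\,\tau(du).
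\end{equation}
Here $\tau$, the $\tau$-measure of $f$, is the image of Lebesgue measure under
$f$. We ask whether $\Phi_f(\mu)$ determines $\mu$. When a class of distributions
is represented as the range of $\Phi_f$, this is the uniqueness of the
representation. For a moving average $\int f(t-s)X^{(\mu)}(ds)$, it is the
identifiability of the noise from the marginal distribution.

The answer is known to be affirmative for many particular integrands. See Jurek
and Vervaat (1983) for $e^{-s}$, Barndorff-Nielsen, Maejima, and Sato (2006) for
$\log(1/s)$, and Sato (2010) for families related to fractional integrals.
Barndorff-Nielsen, Rosi\'nski, and Thorbj\o rnsen (2008) considered the general
question as a cancellation property of the multiplicative convolution \eqref{1.1}
and verified it for certain $\tau$. Jacobsen, Mikosch, Rosi\'nski, and
Samorodnitsky (2009, Section 2) point out that a characterization of the measures
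with this property is unknown. They settle the case where one of the two measures
compared has a power density; the condition is then that a Mellin transform has no
zero on one vertical line. Gl\"uck, Roth, and Spodarev (2022) characterize
uniqueness among L\'evy densities in a weighted $L^2$ space, again by Mellin
transforms on one line.

For arbitrary L\'evy measures a whole strip is involved, and zeros are not the only
obstruction. With integrals taken over $\{f\ne0\}$, let
\begin{equation}\label{1.2}
M_f^+(z)=\int|f(s)|^z ds,\qquad M_f^-(z)=\int\sgn f(s)\,|f(s)|^z ds,\qquad
M=M_f^+M_f^-.
\end{equation}
Our main result is Theorem \ref{tmain}. Suppose that $\Dom(\Phi_f)=ID(\R^d)$ and that
\begin{equation}\label{1.3}
\int_{\{f\ne0\}}(1+f(s)^2)\,\bigl|\log|f(s)|\bigr|^{\varepsilon}ds<\infty
\quad\text{for some }\varepsilon>0.
\end{equation}
Then {\it $\Phi_f$ is one-to-one if and only if $M(1)\ne0$ and}
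\begin{equation}\label{1.4}
\log|M(1)|=\int_{-\infty}^{\infty}
\frac{\log|M(iy)M(2+iy)|}{4\cosh(\pi y/2)}\,dy,
\end{equation}
that is, if and only if $M_f^+$ and $M_f^-$ are outer functions in $0<\re z<2$.

Sections 2 and 3 reduce the problem to a convolution equation and translate the
equation into function theory. Section 4 contains the criterion. It is obtained
from a theorem telling when $\Psi_f(\nu)$ determines $\Psi_g(\nu)$, which also
covers processes of finite variation and subordinators. In one of the examples
$M$ has no zero in the closed strip and $\Phi_f$ is not one-to-one.

In Section 5 the domain is smaller than $ID(\R^d)$ and $M_f^\pm$ may grow like a
power at the boundary of their strip. With no smoothness assumption on $f$, we show
that injectivity on L\'evy measures with enough logarithmic moments is equivalent
to cyclicity of $M_f^\pm$ in the sense of Korenblum. For integrands with regular
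tails we characterize injectivity on the entire domain.

In Section 6 we prove that the power $\varepsilon$ in \eqref{1.3} cannot be replaced by any
function that grows more slowly than all powers. Beyond \eqref{1.3}, outerness is
sufficient but not necessary, and cyclicity is necessary but not sufficient.
Injectivity then still depends only on the inner factors of $M_f^\pm$, but we have no
explicit test for it. Integrands for which $M_f^+$ converges in no open strip are
not treated.

Splitting a solution into two halves and comparing their transforms is the
method of Carleman (1944). Nyman (1950) and Korenblum (1958) studied completeness of
translates in $L^1$ with an exponential weight, and the obstruction at the ends of
the strip goes back to them. The use of Carleson sets to obtain smooth annihilators
is found in Korenblum (1977) and Dyakonov and Khavinson (2006). It follows from
Anderson, Fern\'andez, and Shields (1991) that, for some singular inner function $S$, no
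nonzero absolutely convergent Taylor series is orthogonal to $SH^2$; see Limani and
Malman (2021), and Dayan and Seco (2025) for $\ell^p$ spaces. In Section 6 we need
such an $S$ which is itself the inner factor of an absolutely convergent series,
and we use a different construction.

Let us fix notation. We assume that $f$ is not zero almost everywhere. The triplet
$(A,\nu,\gamma)$ of $\mu$ refers to the centering function $x/(1+|x|^2)$. The domain
$\Dom(\Psi_f)$ consists of the L\'evy measures $\nu$ for which \eqref{1.1} is again a
L\'evy measure. Put
\[
\Gamma_\mu(u)=u\gamma+\int_{\R^d}ux\left(\frac1{1+|ux|^2}-\frac1{1+|x|^2}\right)\nu(dx).
\]
We use the following facts from Theorems 3.5, 3.10, 4.2, and 6.1 of Sato (2007). If
$\mu\in\Dom(\Phi_f)$, then $\nu\in\Dom(\Psi_f)$ and $\Phi_f(\mu)$ has triplet
\begin{equation}\label{1.5}
\left(\int_a^bf(s)^2A\,ds,\ \Psi_f(\nu),\ \int_{a+}^{b-}\Gamma_\mu(f(s))ds\right).
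\end{equation}
If $A=0$, $\nu\in\Dom(\Psi_f)$, and $\int_a^b|\Gamma_\mu(f(s))|ds<\infty$, then
$\mu\in\Dom(\Phi_f)$. We have $\Dom(\Phi_f)=ID(\R^d)$ exactly when $M_f^+(0)$ and
$M_f^+(2)$ are finite. We say that $f$ has {\it integral zero} if it is locally
integrable and $\int_{a+}^{b-}f(s)ds$ exists and equals $0$. The letter $C$ denotes
positive constants which may change from line to line.

\section{Reduction to a convolution equation}

Fix $0\le\alpha<\beta\le2$. Let $L=\beta-\alpha$ and
$\Sigma=\{z\colon\alpha<\re z<\beta\}$, and let $\Delta(z)$ be the distance from $z$
to $\partial\Sigma$. The weights $w(t)=e^{\alpha t}\land e^{\beta t}$ and
$W(t)=e^{\alpha t}\lor e^{\beta t}$ satisfy $w(t+u)\le w(t)W(u)$ and $w(-t)W(t)=1$.

\begin{defn}
For $0\le p<\infty$ let $\Lv_p$ be the class of L\'evy measures $\nu$ on $\R^d$ with
\[
\int(|x|^\alpha\land|x|^\beta)\bigl(1+\bigl|\log|x|\bigr|\bigr)^p\nu(dx)<\infty .
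\]
Let $\mathcal M_p$ be the class of complex Radon measures $\sigma$ on $\R$, and
$\mathcal K_p$ the class of real Radon measures $k$ on $\R$, such that, respectively,
\[
\int w(t)(1+|t|)^p|\sigma|(dt)<\infty,\qquad\int W(t)(1+|t|)^p|k|(dt)<\infty .
\]
Put $\Lv_\infty=\bigcap_p\Lv_p$ and $\mathcal M_\infty=\bigcap_p\mathcal M_p$.
\end{defn}

If $(\alpha,\beta)=(0,2)$, then $\Lv_0$ is the class of all L\'evy measures. We write
$\widehat k(z)=\int e^{zt}k(dt)$. The convolution $k*\sigma$ is defined when
$|k|*|\sigma|$ is locally finite, for instance when $k\in\mathcal K_0$ and
$\sigma\in\mathcal M_0$. Let $k_f^+$ and $k_f^-$ be the images of the measures $ds$
and $\sgn f(s)\,ds$ on $\{f\ne0\}$ under $\log|f|$. Their transforms are the
{\it Mellin transforms} $M_f^+$ and $M_f^-$ of \eqref{1.2}.

Given a second integrand $g$, we say that $\Psi_f$ {\it determines} $\Psi_g$ on a
class if $\Psi_f(\nu_1)=\Psi_f(\nu_2)$ implies $\Psi_g(\nu_1)=\Psi_g(\nu_2)$ for
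$\nu_1,\nu_2$ in that class. For $g=1$ on $(0,1)$ we have $k_g^\pm=\delta_0$, and
this means that $\Psi_f$ is one-to-one there.

\begin{lem}\label{lred}
Let $0\le p\le\infty$.

{\rm(i)} If two distinct measures in $\Lv_p\cap\Dom(\Psi_f)$ have the same image, then
one of the equations $k_f^\pm*\sigma=0$ has a nonzero solution in $\mathcal M_p$.

{\rm(ii)} Suppose that $\Lv_p\subset\Dom(\Psi_f)\cap\Dom(\Psi_g)$. Then $\Psi_f$
determines $\Psi_g$ on $\Lv_p$ if and only if, for each sign, every
$\sigma\in\mathcal M_p$ with $k_f^\pm*\sigma=0$ satisfies $k_g^\pm*\sigma=0$.
\end{lem}

\begin{proof}
For a bounded Borel function $\varphi$ on the unit sphere put
\[
\nu^\varphi(B)=\int1_B(\log|x|)\,\varphi(x/|x|)\,\nu(dx).
\]
The measures $\nu^\varphi$ with $\varphi$ even or odd determine $\nu$, and they are in
$\mathcal M_p$ if $\nu\in\Lv_p$. If $\nu\in\Dom(\Psi_f)$, then by \eqref{1.1}
$\Psi_f(\nu)^\varphi$ equals $k_f^+*\nu^\varphi$ for even $\varphi$ and
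$k_f^-*\nu^\varphi$ for odd $\varphi$. Taking $\sigma=\nu_1^\varphi-\nu_2^\varphi$, we
get (i) and the ``if'' part of (ii).

For the converse we may assume that $\sigma$ is real. Fix a unit vector $\mathbf e$
and let $\nu_1,\nu_2\in\Lv_p$ be the positive and negative parts of
$B\mapsto\int(1_B(e^t\mathbf e)\pm1_B(-e^t\mathbf e))\sigma(dt)$. Then
$\nu_1^\varphi-\nu_2^\varphi=(\varphi(\mathbf e)\pm\varphi(-\mathbf e))\sigma$. Hence
$\Psi_f(\nu_1)=\Psi_f(\nu_2)$ if and only if $k_f^\pm*\sigma=0$, and likewise for $g$.
\end{proof}

Let $q\ge0$. We say that $f$ satisfies {\it Condition} $(G_q)$ if
\[
M_f^+(r)\le C\Delta(r)^{-q}\quad\text{for }\alpha<r<\beta .
\]
Thus $(G_0)$ means that $k_f^+\in\mathcal K_0$. Choose $c_0\in(0,L/2)$, with
$\alpha+c_0<1<\beta-c_0$ in case $\alpha<1<\beta$. Put $r(t)=\alpha+c_0/(1+t)$ for
$t>0$ and $r(t)=\beta-c_0/(1+|t|)$ for $t\le0$. Then $e^{r(t)t}\le Cw(t)$, so that
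$(G_q)$ gives
\begin{equation}\label{2.1}
\int_a^b|f(s)x|^{r(t)}ds\le Cw(t)(1+|t|)^q,\qquad t=\log|x|.
\end{equation}
Since $u^2\land1\le|u|^r$ for $0<r<2$, $(G_q)$ implies $\Lv_q\subset\Dom(\Psi_f)$.

\begin{prop}\label{pPhi}
{\rm(i)} If $\Psi_f$ is one-to-one on $\Dom(\Psi_f)$ and $f$ does not have integral
zero, then $\Phi_f$ is one-to-one on $\Dom(\Phi_f)$.

{\rm(ii)} If $f$ has integral zero, or if $(G_q)$ holds and $\Psi_f$ is not
one-to-one on $\Lv_q$, then $\Phi_f$ is not one-to-one.
\end{prop}

\begin{proof}
(i) Let $\Phi_f(\mu_1)=\Phi_f(\mu_2)$. By \eqref{1.5}, $A_1=A_2$, $\nu_1=\nu_2$, and
$\int_{a+}^{b-}f(s)(\gamma_1-\gamma_2)ds=0$. Hence $\gamma_1=\gamma_2$.

(ii) If $f$ has integral zero, then $\Phi_f(\delta_\gamma)=\delta_0$ for all $\gamma$.
Otherwise, take distinct $\nu_1,\nu_2\in\Lv_q$ with the same image. Let $c(x)$ be $0$
if $\beta\le1$, be $1$ if $\alpha\ge1$, and be $1_{\{|x|\le1\}}$ if $\alpha<1<\beta$.
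With $r=r(\log|x|)$ we have $r\le1$ where $c(x)=0$ and $r\ge1$ where $c(x)=1$. So
\[
\Gamma(u,x)=ux\bigl((1+|ux|^2)^{-1}-c(x)\bigr)\quad\text{satisfies}\quad
|\Gamma(u,x)|\le|ux|^r.
\]
Let $\mu_j$ have triplet $(0,\nu_j,\int\Gamma(1,x)\nu_j(dx))$. Then
$\Gamma_{\mu_j}(u)=\int\Gamma(u,x)\nu_j(dx)$, and $\mu_j\in\Dom(\Phi_f)$ by
\eqref{2.1}. If $c$ is constant, then $\Gamma(u,x)$ depends only on $ux$, and
$\Phi_f(\mu_1)=\Phi_f(\mu_2)$. If $\alpha<1<\beta$, then $f$ is integrable with nonzero
integral, and a translation of $\mu_2$ makes the two images equal.
\end{proof}

\section{Functions on the strip and symbols of measures}

Let $z_0=(\alpha+\beta)/2$. The function $\xi=\phi(z)=\tan(\pi(z-z_0)/(2L))$ maps
$\Sigma$ conformally onto the unit disk $\D$, and maps $\partial\Sigma$ onto the unit
circle $\T$ with $\pm i$ removed. Each of its derivatives is bounded on
$\overline\Sigma$, and $1-|\phi(z)|$ lies between two constant multiples of
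$\Delta(z)e^{-\pi|\im z|/L}$. We identify functions on $\Sigma$ and on $\D$ through
$\phi$. The class of bounded holomorphic functions, and also that of their boundary
functions, is denoted by $H^\infty$.

We recall some facts; see Chapter II of Garnett (1981). A nonzero $F\in H^\infty$
is the product of an outer function and an {\it inner factor} $BS_\lambda$, where $B$ is a
Blaschke product, $\lambda$ is a finite singular measure on $\T$, and
\[
S_\lambda(\xi)=\exp\left(-\int_\T\frac{\zeta+\xi}{\zeta-\xi}\,\lambda(d\zeta)\right).
\]
The inner factor of $0$ is taken to be $0$. Divisibility is understood in $H^\infty$.
The function $F$ is {\it outer} if and only if $F(z_0)\ne0$ and
\begin{equation}\label{3.1}
\log|F(z_0)|=\int_{-\infty}^\infty
\frac{\log|F(\alpha+iy)F(\beta+iy)|}{2L\cosh(\pi y/L)}\,dy .
\end{equation}
Further, the following hold.

(H1) If $O\in H^\infty$ is outer, $Q\in L^\infty(\T)$, and $OQ\in H^\infty$, then
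$Q\in H^\infty$.

(H2) $\log|F|$ is integrable on $\T$, and $\lambda$ vanishes near each point of $\T$
at which $F$ has a nonzero unrestricted limit.

(H3) In the disk, $\limsup_{r\uparrow1}(1-r)\log|F(r\xi)|=-2\lambda(\{\xi\})$ for $\xi\in\T$.

\begin{lem}\label{ltest}
Let $F\in H^\infty$ have no zero in $\Sigma$. Then $F$ is outer in each of the
following cases.

{\rm(i)} $F$ is continuous on $\overline\Sigma$ and extends holomorphically near each
of its zeros on $\partial\Sigma$, and $e^{-\pi|y|/L}\log|F(z_0+iy)|$ has upper limit
$0$ both as $y\to\infty$ and as $y\to-\infty$.

{\rm(ii)} $F$ is bounded and holomorphic in $\alpha-\delta<\re z<\beta+\delta$ for some
$\delta>0$.
\end{lem}

\begin{proof}
(i) The zeros on $\partial\Sigma$ are isolated and of finite order. By (H2), $\lambda$
is carried by these points and $\pm i$. By (H3), it has no atom at any of them.

(ii) Applied in the wider strip, (H3) shows that
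$e^{-\pi|y|/(L+2\delta)}\log|F(z_0+iy)|$ has finite upper limits as $y\to\pm\infty$.
Hence (i) applies.
\end{proof}

Let $A^{-q}$ be the space of holomorphic functions with
$\|F\|_q=\sup_\D(1-|\xi|)^q|F|<\infty$, and let $A^{-\infty}=\bigcup_qA^{-q}$. For
$F\in A^{-\infty}$ define
\[
F^\vee(t)=\frac1{2\pi i}\int_{\re z=r}e^{z^2-zt}F(z)\,dz,\qquad t\in\R .
\]
By Cauchy's theorem this does not depend on $r\in(\alpha,\beta)$. If $F\in H^\infty$,
dominated convergence allows $r=\alpha$ and $r=\beta$ as well. The choice $r=r(-t)$
gives $|F^\vee(t)|\le C\|F\|_q(1+|t|)^qw(-t)$. Hence
\begin{equation}\label{3.2}
|F^\vee*\sigma(t)|\le C_{q,\sigma,t}\|F\|_q\quad\text{for }\sigma\in\mathcal M_q .
\end{equation}
We have $1^\vee(t)=(4\pi)^{-1/2}e^{-t^2/4}$. If $1^\vee*|\rho|$ is finite everywhere and
$1^\vee*\rho=0$, then $e^{-t^2/4}\rho(dt)$ has Laplace transform zero, so that $\rho=0$.

\begin{defn}
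Any $\sigma\in\mathcal M_0$ can be written as $\sigma_\alpha-\sigma_\beta$, where
$e^{\alpha t}\sigma_\alpha(dt)$ and $e^{\beta t}\sigma_\beta(dt)$ are finite measures;
for example, cut $\sigma$ at $0$. The bounded function $Q$ on $\partial\Sigma$ which equals
$\widehat\sigma_\alpha$ on $\re z=\alpha$ and $\widehat\sigma_\beta$ on $\re z=\beta$
is called a {\it symbol} of $\sigma$.
\end{defn}

\begin{lem}\label{lsym}
Let $k\in\mathcal K_0$ and let $Q$ be a symbol of $\sigma\in\mathcal M_0$. Then
$k*\sigma=0$ if and only if $\widehat kQ\in H^\infty$.
\end{lem}

\begin{proof}
If $k*\sigma=0$, then $\rho=k*\sigma_\alpha=k*\sigma_\beta$ satisfies
$\int W\,d|\rho|<\infty$. So $\widehat\rho$ is in $H^\infty$, and its boundary function is
$\widehat kQ$. Conversely, let $R=\widehat kQ\in H^\infty$. Computing $R^\vee$ on each of
the two boundary lines by Fubini's theorem, we get
$1^\vee*(k*\sigma_\alpha)=R^\vee=1^\vee*(k*\sigma_\beta)$. Hence $k*\sigma=0$.
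\end{proof}

A closed set $E\subset\T$ is a {\it Carleson set} if $\log\dist(\xi,E)$ is integrable
on $\T$. For such a set, Taylor and Williams (1970) construct an outer function,
infinitely differentiable on $\overline\D$, which vanishes on $E$ together with all
its derivatives.

\section{Integrands with bounded Mellin transforms}

We first solve the problem for convolution equations.

\begin{prop}\label{pconv}
Let $k,l\in\mathcal K_0$.

{\rm(i)} If the inner factor of $\widehat k$ divides $\widehat l$, then $k*\sigma=0$
implies $l*\sigma=0$ for $\sigma\in\mathcal M_0$.

{\rm(ii)} If it does not divide $\widehat l$ and if $k\in\mathcal K_\varepsilon$ for some
$\varepsilon>0$, then there is $\sigma\in\mathcal M_\infty$ with $k*\sigma=0$ and
$l*\sigma\ne0$.
\end{prop}

\begin{proof}
(i) If $k=0$, then $l=0$. Otherwise let $I$ be the inner factor of $\widehat k$ and let
$Q$ be a symbol of $\sigma$. By Lemma \ref{lsym} and (H1), $k*\sigma=0$ implies
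$IQ\in H^\infty$. Hence $\widehat lQ\in H^\infty$, that is, $l*\sigma=0$.

(ii) {\it Step 1}. We claim that there is an inner function $I$ which divides $\widehat k$
but not $\widehat l$, and which is either a finite Blaschke product or a singular inner
function with measure on a Carleson set. If $\widehat k$ vanishes to a higher order
than $\widehat l$ at a point of $\Sigma$, in particular if $k=0$, then a power of one Blaschke
factor will do. Otherwise the singular factor $S_\lambda$ of $\widehat k$ does not
divide $\widehat l$. Let
\[
E_n=\{i,-i\}\cup\phi\bigl(\{z\in\partial\Sigma\colon\widehat k(z)=0,\ |\im z|\le n\}\bigr).
\]
We may assume that $\varepsilon\le1$. Then $\widehat k$ is continuous on $\overline\Sigma$
and H\"older continuous of order $\varepsilon$ on $\partial\Sigma$. Thus
$|\widehat k|\le C\dist(\xi,E_n)^\varepsilon$ on a neighborhood in $\T$ of the compact set
$E_n\setminus\{i,-i\}$. By (H2), each $E_n$ is a Carleson set and $\lambda$ is carried by
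their increasing union. The singular measure of $\widehat l$ does not dominate $\lambda$. So it
does not dominate $\lambda|_{E_n}$ for some $n$, and the claim follows.

{\it Step 2}. There is an outer $H\in H^\infty$ such that $H/I$ agrees almost everywhere
on $\T$ with an infinitely differentiable function. In the first case take $H=1$. In the
second case take the function of Taylor and Williams for $E_n$, and note that the $j$th
derivative of $1/I$ on $\T\setminus E_n$ is $O(\dist(\xi,E_n)^{-2j})$.

The function $Q=e^{z^2}H/I$ belongs to the Schwartz class on both boundary lines. By Fourier
inversion it is a symbol of $\sigma=\sigma_\alpha-\sigma_\beta$, where
$e^{\alpha t}\sigma_\alpha(dt)$ and $e^{\beta t}\sigma_\beta(dt)$ have Schwartz densities.
Thus $\sigma\in\mathcal M_\infty$. We have $\widehat kQ\in H^\infty$. On the other hand,
$e^{z^2}H$ is outer by Lemma \ref{ltest}, so $\widehat lQ\in H^\infty$ would give
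$\widehat l/I\in H^\infty$ by (H1). Now apply Lemma \ref{lsym}.
\end{proof}

\begin{thm}\label{tcomp}
Suppose that $f$ and $g$ satisfy $(G_0)$, and consider the following statements.

{\rm(a)} The inner factors of $M_f^+$ and $M_f^-$ divide $M_g^+$ and $M_g^-$, respectively.

{\rm(b)} $\Psi_f$ determines $\Psi_g$ on $\Lv_0$.

{\rm(c)} $\Psi_f$ determines $\Psi_g$ on $\Lv_\infty$.

\noindent Then {\rm(a)} $\Rightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)}. The three statements are
equivalent if
\begin{equation}\label{4.1}
\int_{\{f\ne0\}}(|f(s)|^\alpha+|f(s)|^\beta)\bigl|\log|f(s)|\bigr|^\varepsilon ds<\infty
\quad\text{for some }\varepsilon>0 .
\end{equation}
In particular, under \eqref{4.1}, $\Psi_f$ is one-to-one on $\Lv_0$ if and only if
$M_f^+$ and $M_f^-$ are outer in $\Sigma$.
\end{thm}

\begin{proof}
Condition \eqref{4.1} says that $k_f^\pm\in\mathcal K_\varepsilon$. Combine Lemma
\ref{lred} (ii) with Proposition \ref{pconv}. For the last assertion take $g=1$ on $(0,1)$.
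\end{proof}

\begin{thm}\label{tmain}
Suppose that $\Dom(\Phi_f)=ID(\R^d)$ and that \eqref{1.3} holds. Then the four statements
below are equivalent.

{\rm(a)} $\Phi_f$ is one-to-one on $ID(\R^d)$.

{\rm(b)} $\Psi_f$ is one-to-one on the class of all L\'evy measures on $\R^d$.

{\rm(c)} $M_f^+$ and $M_f^-$ are outer in $0<\re z<2$.

{\rm(d)} $M=M_f^+M_f^-$ satisfies $M(1)\ne0$ and \eqref{1.4}.

\noindent Without \eqref{1.3} we still have
{\rm(d)} $\Leftrightarrow$ {\rm(c)} $\Rightarrow$ {\rm(b)} $\Leftrightarrow$ {\rm(a)}.
\end{thm}

\begin{proof}
Take $(\alpha,\beta)=(0,2)$; then $(G_0)$ holds. A product of functions in $H^\infty$ is
outer if and only if each factor is. So (c) and (d) are equivalent by \eqref{3.1}. The
relations between (b) and (c) are in Theorem \ref{tcomp}. By Proposition \ref{pPhi} (ii),
(a) implies (b). If $f$ has integral zero, then $M_f^-(1)=0$, the measure
$\sigma=e^{-t}dt\in\mathcal M_0$ solves $k_f^-*\sigma=0$, and (b) fails. Hence (b) implies (a)
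by Proposition \ref{pPhi} (i).
\end{proof}

\begin{cor}\label{czero}
Suppose that $M_f^+$ is finite on an open interval containing $[\alpha,\beta]$. Then $\Psi_f$
is one-to-one on $\Lv_0$ if and only if $M_f^+M_f^-$ has no zero in $\Sigma$.
\end{cor}

This follows from Theorem \ref{tcomp} and Lemma \ref{ltest} (ii).

\begin{rem}
For $(\alpha,\beta)=(0,1)$, $\Lv_0$ consists of the L\'evy measures of processes of finite
variation, and $(G_0)$ is the condition in Theorem 6.2 of Sato (2007). If $f\ge0$, then
$k_f^+=k_f^-$, and the measures $\nu_1,\nu_2$ in the proof of Lemma \ref{lred} can be put on a
single ray. So, under \eqref{4.1}, the criterion for subordinators and for distributions on a
proper cone is that $M_f^+$ be outer in $0<\re z<1$.
\end{rem}

In the next three examples $(\alpha,\beta)=(0,2)$ and $f>0$, so that $M_f^+=M_f^-$. Every
nonzero finite measure on $(0,\infty)$ is the $\tau$-measure of a positive decreasing function on a
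bounded interval.

\begin{ex}
Let $f(s)=s^{-c}$ on $(1,b)$, with $c>0$ and $b$ finite. Then
$M_f^+(z)=(b^{1-cz}-1)/(1-cz)$, whose zeros lie on $\re z=1/c$. Hence $\Phi_f$ is
one-to-one if and only if $c\le1/2$.
\end{ex}

\begin{ex}
Absence of zeros in $\overline\Sigma$ does not imply injectivity. For $c>0$ the entire function
$I_c(z)=\exp(-c\cos(\pi(z-1)/2))$ is inner in $\Sigma$, and $I_c^\vee$ is real. Let
$\rho(t)=(1+t^2)^{-1}W(t)^{-1}$. Two integrations by parts on the boundary lines show that
$\sup|I_c^\vee-1^\vee|/\rho\to0$ as $c\downarrow0$. Also $\rho*\rho\le C\rho$ and
$1^\vee*\rho\ge\rho/C$. So, for small $c$, the function $I_c^\vee+\frac14I_c^\vee*\rho$ is
positive and bounded by $C\rho$. It is the density of $k_f^+$ for some $f>0$ satisfying
\eqref{1.3}. The function $M_f^+=e^{z^2}I_c\,(1+\widehat\rho/4)$ has no zero in
$\overline\Sigma$, since $|\widehat\rho|\le\pi$. It is not outer, and hence $\Phi_f$ is not
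one-to-one.
\end{ex}

\begin{ex}
The criterion can be hard to check even for elementary $\tau$. Let $\tau$ have density
$-u^{-1/2}\frac{d}{du}\frac{u}{e^u-1}$ on $(0,\infty)$. Integration by parts and analytic
continuation give $M_f^+(z)=(z-\frac12)\Gamma(z+\frac12)\zeta(z+\frac12)$ for
$\re z>-\frac12$, with the gamma and zeta functions. By Corollary \ref{czero} and Theorem
\ref{tmain}, $\Phi_f$ is one-to-one if and only if the Riemann hypothesis is true. This is a
variant of the integral equation of Salem (1953).
\end{ex}

\section{Integrands with unbounded Mellin transforms}

Now we allow $q>0$ in $(G_q)$. Suppose, for example, that $f$ is square-integrable on
bounded parts of $(0,\infty)$. If $f(s)=O(s^{-1/\alpha})$ as $s\to\infty$ with $0<\alpha<2$, then
$(G_1)$ holds with $\beta=2$. If $f(s)=O(\exp(-cs^{1/q}))$ with $c>0$, then $(G_q)$ holds with
$(\alpha,\beta)=(0,2)$.

Give $A^{-\infty}$ the inductive limit topology. A function $F\in A^{-\infty}$ is {\it cyclic}
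if $FA^{-\infty}$ is dense in $A^{-\infty}$. By Korenblum (1977), this holds if and only if $F$
has no zeros and its $\kappa$-singular measure vanishes. For $F\in H^\infty$ the latter means that
$\lambda(E)=0$ for all Carleson sets $E$; see also Roberts (1985). Our proof uses only the
following two facts.

(K1) The continuous linear functionals on $A^{-\infty}$ are
$\langle F,G\rangle=\sum_nc_n(F)\overline{c_n(G)}$, where $G$ is holomorphic in $\D$ and
infinitely differentiable on $\overline\D$, and $c_n$ denotes Taylor coefficients
(Korenblum (1977)).

(K2) If $F\in A^{-q}$ is cyclic and $p>q$, then $\|P_nF-1\|_p\to0$ for some polynomials $P_n$
in $\xi$ (Brown and Korenblum (1988)).

\begin{thm}\label{tcyc}
Suppose that $f$ satisfies $(G_q)$, and let $q<p\le\infty$. Then $\Psi_f$ is one-to-one on
$\Lv_p$ if and only if $M_f^+$ and $M_f^-$ are cyclic.
\end{thm}

\begin{proof}
Let $k$ be $k_f^+$ or $k_f^-$ and put $F=\widehat k$. Then $F\in A^{-q}$. By Lemma \ref{lred}
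we have to show that $F$ is cyclic if and only if $k*\sigma=0$ has no nonzero solution in
$\mathcal M_p$. If $P\in H^\infty$, then $(PF)^\vee=P^\vee*k$, and
$|P^\vee(t)|\le Cw(-t)\le Ce^{-rt}$ for all $r\in(\alpha,\beta)$. Thus
\[
|P^\vee|*|k|(t)\le C\inf_re^{-rt}M_f^+(r)\le C(1+|t|)^qw(-t),
\]
and Fubini's theorem gives
\begin{equation}\label{5.1}
(PF)^\vee*\sigma=P^\vee*(k*\sigma)\quad\text{for }\sigma\in\mathcal M_q .
\end{equation}

The ``if'' part: We may assume that $p<\infty$. Let $\sigma\in\mathcal M_p$ and $k*\sigma=0$.
With $P_n$ from (K2), \eqref{5.1} shows that $(P_nF)^\vee*\sigma=0$. By \eqref{3.2},
$1^\vee*\sigma=0$. Hence $\sigma=0$.

The ``only if'' part: Suppose that $F$ is not cyclic. By the Hahn--Banach theorem and (K1), there is
a smooth $G\ne0$ with $\langle PF,G\rangle=0$ for all $P\in H^\infty$. The function
$Q=e^{z^2}\overline{\xi G(\xi)}$ belongs to the Schwartz class on both boundary lines, so it is a
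symbol of some $\sigma\in\mathcal M_\infty$. By (H1), $Q\notin H^\infty$. Hence $\sigma\ne0$, by
Lemma \ref{lsym} with the kernel $\delta_0$. For $R\in H^\infty$ we have
\[
R^\vee*\sigma(t)=\frac1{2\pi i}\left(\int_{\re z=\alpha}-\int_{\re z=\beta}\right)
e^{z^2-zt}RQ\,dz=-\langle U_tR,G\rangle,
\]
where $U_t=e^{2z^2-zt}/\phi'(z)\in H^\infty$; the second equality is the substitution
$\xi=\phi(z)$. The first and last expressions are continuous in $R$ for the norm
$\|\cdot\|_{q+1}$. In this norm $F$ is the limit of the bounded functions $F(r\xi)$ as
$r\uparrow1$. Hence $F^\vee*\sigma(t)=-\langle U_tF,G\rangle=0$. Now \eqref{5.1} with $P=1$ gives
$k*\sigma=0$.
\end{proof}

To reach the entire domain we impose regularity on the tails of $\tau$.

\begin{defn}
We say that $f$ satisfies {\it Condition} $(R)$ if $(G_q)$ holds for some $q$ and the following
are true.

(R1) $\liminf_{r\downarrow0}r^\alpha\tau(\{|u|>r\})>0$, and either $\beta=2$ or
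$\liminf_{r\to\infty}r^\beta\tau(\{|u|>r\})>0$.

(R2) There are $\varepsilon>0$ and a real measure $\kappa$ with compact support such that
$\widehat\kappa$ has no zero in $\Sigma$ and $\kappa*k_f^\pm\in\mathcal K_\varepsilon$.
\end{defn}

For $(\alpha,\beta)=(0,2)$, (R1) is automatic. In (R2) we have difference operators in mind. For
instance, $\kappa=\delta_0-e^\alpha\delta_{-1}$ turns a density $e^{-\alpha t}h(t)$ into
$e^{-\alpha t}(h(t)-h(t+1))$.

\begin{thm}\label{treg}
Suppose that $f$ satisfies $(R)$. Then $\Psi_f$ is one-to-one on $\Dom(\Psi_f)$ if and only if
$\widehat\kappa M_f^+$ and $\widehat\kappa M_f^-$ are outer in $\Sigma$. The mapping $\Phi_f$ is
one-to-one on $\Dom(\Phi_f)$ if and only if this holds and $f$ does not have integral zero.
\end{thm}

\begin{proof}
We have $\Psi_f(\nu)(\{|x|>1\})=\int\tau(\{|u|>1/|x|\})\nu(dx)$. So (R1) gives
$\Dom(\Psi_f)\subset\Lv_0$. Suppose that both functions are outer. If $\sigma\in\mathcal M_0$ and
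$k_f^\pm*\sigma=0$, then $(\kappa*k_f^\pm)*\sigma=0$, and $\sigma=0$ by Proposition
\ref{pconv} (i) with $l=\delta_0$. By Lemma \ref{lred} (i), $\Psi_f$ is one-to-one.

Suppose that $\widehat\kappa M_f^\pm$ is not outer for one of the signs. Proposition
\ref{pconv} (ii) gives a nonzero $\sigma\in\mathcal M_\infty$ with $k_f^\pm*(\kappa*\sigma)=0$.
The measure $\kappa*\sigma$ is in $\mathcal M_\infty$. It is nonzero by Proposition
\ref{pconv} (i), because $\widehat\kappa$ is outer by Lemma \ref{ltest} (ii). Hence $\Psi_f$ is
not one-to-one on $\Lv_\infty$. The assertion on $\Phi_f$ now follows from Proposition \ref{pPhi}.
\end{proof}

\begin{ex}
In each of the following cases $(R)$ holds with $q=1$, and $\Phi_f$ is one-to-one on its domain.

(i) Let $f(s)=e^{-cs}\sin s$ on $(0,\infty)$, $c>0$, and $(\alpha,\beta)=(0,2)$. Here $\Phi_f(\mu)$ is
the stationary law of the position of a damped oscillator with L\'evy noise. With
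$\kappa=\delta_0-\delta_{-2c\pi}$ we have $\widehat\kappa M_f^\pm=(1\pm e^{-c\pi z})J(z)$, where
\[
J(z)=\int_0^\pi(e^{-cs}\sin s)^zds=
\frac{\pi e^{-c\pi z/2}\,\Gamma(z+1)}
{2^z\,\Gamma(1+\frac{1+ic}2z)\,\Gamma(1+\frac{1-ic}2z)},\qquad\re z>-1 .
\]
There is no zero in $\re z>0$, so Lemma \ref{ltest} (ii) applies. The integral of $f$ is
$(1+c^2)^{-1}$.

(ii) Let $f(s)=s^ce^{-s}$ on $(0,\infty)$, $c>0$, and $(\alpha,\beta)=(0,2)$; compare Pedersen and
Sauri (2015). Take $\kappa=\delta_0-\delta_{-1}$. Then $\kappa*k_f^+$ has density $O(t^{-2})$ as
$t\to-\infty$, and Lemma \ref{ltest} (i) applies to
$\widehat\kappa M_f^+=(1-e^{-z})\Gamma(cz+1)z^{-cz-1}$.

(iii) Let $f(s)=1/\sin s$ on $(0,\pi)$, one of the motivating examples of Sato (2007), and
$(\alpha,\beta)=(0,1)$. Take $\kappa=\delta_0-e^{-1}\delta_1$. Then $\kappa*k_f^+$ has density
$O(e^{-3t})$ as $t\to\infty$, and $M_f^+(z)=\sqrt\pi\,\Gamma(\frac{1-z}2)/\Gamma(1-\frac z2)$.
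Lemma \ref{ltest} (ii) applies to $\widehat\kappa M_f^+$.
\end{ex}

\section{Sharpness of the logarithmic moment conditions}

In this section $(\alpha,\beta)=(0,2)$. If $\Dom(\Phi_f)=ID(\R^d)$, then Theorems \ref{tmain} and
\ref{tcyc} give
\[
M_f^\pm\text{ are outer}\quad\Rightarrow\quad\Phi_f\text{ is one-to-one}\quad\Rightarrow\quad
M_f^\pm\text{ are cyclic}.
\]
Under \eqref{1.3} the three properties are equivalent, by Theorems \ref{tcomp} and \ref{tcyc}. We show
that neither implication can be reversed when \eqref{1.3} is weakened.

\begin{thm}\label{tsharp}
Let $\omega\colon[0,\infty)\to[1,\infty)$ be increasing, with $\log\omega(t)=o(\log t)$ as
$t\to\infty$. There are positive, bounded, decreasing functions $f_0$ and $f_1$ on bounded
intervals, with $\int\omega(|\log f_p(s)|)ds<\infty$ for $p=0,1$, having the following properties.

{\rm(i)} $\Phi_{f_0}$ is one-to-one on $ID(\R^d)$, but $M_{f_0}^+$ is not outer.

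{\rm(ii)} $M_{f_1}^+$ is cyclic, but $\Phi_{f_1}$ is not one-to-one on $ID(\R^d)$.
\end{thm}

Thus Theorem \ref{tcyc} is also false for $p=q=0$. The Mellin transforms will be power series in
$e^{-z}$, obtained by successive small perturbations. Each step spreads every atom of the singular
measure over many roots of unity. For (i) it then removes a small, irregularly placed part of
the new atoms.

We may assume that $\omega$ is concave and $\omega\ge2$. Indeed, we can replace it by
$2\inf_{0<\varepsilon\le1}C_\varepsilon(1+t)^\varepsilon$, where
$C_\varepsilon=\sup_t\omega(t)(1+t)^{-\varepsilon}$. Then
$\omega(t+u)\le\omega(t)+\omega(u)\le\omega(t)\omega(u)$. Functions on $\T$ are written in the
variable $\xi=e^{it}$ or in $t\in[-\pi,\pi]$, and $c_n(F)$ are their Fourier coefficients. Put
\[
\|F\|=\sum_n|c_n(F)|\,\omega(|n|),\qquad [F]_p=\sup_n|c_n(F)|(1+|n|)^{-p}\quad(p=0,1).
\]
Then $\|\cdot\|$ is a Banach algebra norm, $[F]_p\le\|F\|_{L^2}$, and $[FG]_0\le\|F\|[G]_0$. Also
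$[FG]_1\le\|F\|[G]_1$ for $F,G$ in the Hardy space $H^2$. For $F$ on $\T$, $Y$ on $\T^2$, and
a positive integer $N$, the Schwarz inequality gives $\|F\|\le C\|F\|_{C^1}$ and
\begin{equation}\label{6.1}
\|Y(\xi,\xi^N)\|\le\omega(N)\sum_{j,l}|c_{jl}(Y)|(1+|j|+|l|)\le C\omega(N)\|Y\|_{C^3}.
\end{equation}

In sums over $\theta$, the point $e^{i\theta}$ runs through the $N$th roots of unity. For a smooth
real function $g$ on $\T$, let $S[g]$ be $S_\lambda$ for the signed measure
$\lambda=N^{-1}\sum_\theta g(\theta)\delta_{e^{i\theta}}$. The average over $\theta$ of
$(e^{i\theta}+\xi)/(e^{i\theta}-\xi)=i\cot\frac{t-\theta}2$ is $(1+\xi^N)/(1-\xi^N)$. Hence, on $\T$,
\begin{equation}\label{6.2}
S[g]=\exp\left(-g\,\frac{1+\xi^N}{1-\xi^N}-i\widetilde g_N\right),\qquad
\widetilde g_N(t)=\frac1N\sum_\theta(g(\theta)-g(t))\cot\frac{t-\theta}2 .
\end{equation}
The summand has $C^1$ norm at most $C\|g\|_{C^2}$ on $\T^2$, and $\widetilde g_N$ is a Riemann sum for
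the conjugate function $\widetilde g$. Thus
\begin{equation}\label{6.3}
\|\widetilde g_N\|_{C^1}+\|\widetilde g\|_{C^1}+N\sup|\widetilde g_N-\widetilde g|\le C\|g\|_{C^2}.
\end{equation}
For real $m$ let
\[
B_m(\xi)=(1-\xi)^7\exp\left(-m\frac{1+\xi}{1-\xi}\right).
\]

The next two lemmas use the following objects. Fix $m>0$ and $\eta\in(0,1)$. Choose a smooth
$h_0\ge0$ with support in $(-1,1)$ and $\int h_0=2\pi m(1-\eta)$. Choose a smooth $\chi_0$ with
support in $(-2,2)$, with $0\le\chi_0\le1$, and with $\chi_0=1$ on $[-1,1]$. For small $\ell>0$ put
\[
h(t)=\ell^{-1}h_0(t/\ell),\qquad\chi(t)=\chi_0(t/\ell),\qquad
K=\lceil e^{4\max h}\rceil,\qquad N=K^3.
\]
Limits are taken as $\ell\downarrow0$. Since $\ell\log K$ tends to a positive constant, $\omega(N)$ and
all powers of $\ell$ are $K^{o(1)}$. Let
\[
E(\xi)=\exp\left(-m\eta\,\frac{1+(1-\ell)\xi}{1-(1-\ell)\xi}\right),\qquad
\chi_N(t)=\sum_\theta\chi(\theta)\left(\frac{\sin(N(t-\theta)/2)}{N\sin((t-\theta)/2)}\right)^2 .
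\]
Then $\chi_N$ is a trigonometric polynomial of degree less than $N$, with $0\le\chi_N\le1$ and
$\chi_N(\theta)=\chi(\theta)$. So $O=1-\xi^N\chi_N$ is a polynomial in $\xi$. It has no zero in
$\D$, by Schwarz's lemma, and it vanishes at each root $e^{i\theta}$ with $h(\theta)>0$.

\begin{lem}\label{lspread}
For $c\in\R$ let $G_c=(1-\xi)^7E\,O^7S[ch]$ and $m_c=m\eta+cm(1-\eta)$. Then
$\|G_c-B_{m_c}\|\to0$.
\end{lem}

\begin{proof}
By \eqref{6.2}, $G_c=U\,O^7X(\xi,\xi^N)$, where
\[
U=(1-\xi)^7E\,e^{-ic\widetilde h_N},\qquad
X(\xi,\zeta)=\exp\left(-c\,h(t)\frac{1+\zeta}{1-\zeta}\right).
\]

{\it Step 1}. We have $\chi_N-\chi=(1-\xi^N)\rho$ with $\|\rho\|\le K^{-3+o(1)}$. Indeed, the
operation $\chi\mapsto\chi_N$ takes $\xi^n$ to the convex combination $\sum_j(1-|j|/N)\xi^j$, where
$|j|<N$ and $j\equiv n$ mod $N$. The quotient $(\xi^j-\xi^n)/(1-\xi^N)$ is, up to sign, a sum of
$|n-j|/N$ monomials with exponents between $j$ and $n$. Considering $|n|<N$ and $|n|\ge N$
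separately, we see that $\sum_j(1-|j|/N)|n-j|\le2|n|$. Hence
$\|\rho\|\le2N^{-1}\omega(N)\sum_nn^2|c_n(\chi)|$, as required.

{\it Step 2}. For $0\le j\le7$ let $Y_j(\xi,\zeta)=(1-\chi\zeta)^{7-j}(1-\zeta)^jX$ on $\T^2$. For
$|t|<\ell$ this is $(1-\zeta)^7X$, and off the support of $h$ we have $X=1$. Now $|X|=1$, and each
differentiation costs at most a factor $C\ell^{-2}|1-\zeta|^{-2}$. So $Y_j\in C^3$ and
$\|Y_j\|_{C^3}\le K^{o(1)}$. Since $O=1-\chi\xi^N-\xi^N\rho\,(1-\xi^N)$, we have
$O^7X(\xi,\xi^N)=1+V_0+V_1$ with
\[
V_0=Y_0(\xi,\xi^N)-1,\qquad V_1=\sum_{j=1}^7\binom7j(-\xi^N\rho)^jY_j(\xi,\xi^N).
\]
By \eqref{6.1} and Step 1, $\|V_0\|\le K^{o(1)}$ and $\|V_1\|\to0$. Moreover, $V_0=0$ for $|t|\ge2\ell$.

{\it Step 3}. For $|t|\le4\ell$ we have $|E|\le\exp(-m\eta/(17\ell))$. By \eqref{6.3}, there is
$c_1>0$ such that $|U|+|U'|\le K^{-c_1+o(1)}$ on this interval. Since $V_0=\chi_0(t/(2\ell))V_0$,
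\[
\|UV_0\|\le C\|\chi_0(t/(2\ell))U\|_{C^1}\|V_0\|\le K^{-c_1+o(1)}\to0 .
\]
For $|t|\ge2\ell$ we have $U=(1-\xi)^7E\,S[ch]$. There $E$ and $S[ch]$ are bounded by $1$ and their
derivatives by $Ct^{-2}$, so that $|U|+|U'|\le C|t|^5$. The measure of $S[h]$ has support shrinking to
the point $1$ and mass tending to $m(1-\eta)$. Hence $U\to B_{m_c}$ in $C^1$ away from $t=0$. Together
with the bounds above, this gives $U\to B_{m_c}$ in $C^1(\T)$. As $G_c=U+UV_0+UV_1$, the lemma follows.
\end{proof}

Choose a smooth $2\pi$-periodic $\psi_0$ with $0\le\psi_0\le1$ and mean $1-\eta$, vanishing on some
interval. Choose a smooth real $2\pi$-periodic $v_0$ with mean $0$, such that $v_0=1$ wherever
$\psi_0\ne0$. Put $\psi(t)=\psi_0(K\sin t)$.

\begin{lem}\label{lthin}
{\rm(i)} The distance from $1$ to $S[\psi h]H^2$ in the norm $[\,\cdot\,]_0$ tends to $0$, and the mass
$N^{-1}\sum_\theta\psi(\theta)h(\theta)$ tends to $m(1-\eta)^2$.

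{\rm(ii)} The distance from $1$ to $S[h]H^2$ in the norm $[\,\cdot\,]_1$ tends to $0$.
\end{lem}

\begin{proof}
For (i) put $g=\psi h$ and $v(t)=v_0(K\sin t)$. For (ii) put $g=h$ and $v=1$. In both cases
$0\le g\le h$, $(1-v)g=0$, and $\|g\|_{C^2}+\|v\|_{C^1}\le K^{2+o(1)}$.

{\it Step 1}. Let
\[
D(u,\zeta)=(1-\zeta)^7\exp\left(-\frac{2u\zeta}{1-\zeta}\right),\qquad
Z(\xi,\zeta)=e^{g+i\widetilde g}\bigl(1-v+vD(h-g,\zeta)\bigr).
\]
For $u\ge0$ the function $D(u,\cdot)$ is in $H^\infty$, is bounded by $2^7e^u$, and equals $1$ at $0$.
Hence $Z=e^{g+i\widetilde g}+\sum_{j\ge1}Z_j(\xi)\zeta^j$, where the first term is in $H^\infty$. Since
$e^{\max h}\le K^{1/4}$, we get $|Z|\le CK^{1/4}$ and, by \eqref{6.3},
$|\partial_tZ|\le K^{9/4+o(1)}$ on $\T^2$. The part of $Z(\xi,\xi^N)$ with negative frequencies therefore
has $L^2$ norm at most
\[
\sum_{j\ge1}\frac{\|\partial_tZ_j\|_{L^2}}{jN}\le\frac CN\|\partial_tZ\|_{L^2(\T^2)}\le K^{-3/4+o(1)}.
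\]
So the $L^2$ distance from $S[g]Z(\xi,\xi^N)$ to $S[g]H^2$ tends to $0$. By \eqref{6.2} and $(1-v)g=0$,
\[
S[g]\,Z(\xi,\xi^N)=e^{i(\widetilde g-\widetilde g_N)}\bigl(1+vY(\xi,\xi^N)\bigr),
\qquad Y(\xi,\zeta)=D(h(t),\zeta)-1 .
\]
By \eqref{6.3}, omitting the factor $e^{i(\widetilde g-\widetilde g_N)}$ causes an error of at most
$K^{-3/4+o(1)}$. It remains to show that $vY(\xi,\xi^N)$ tends to $0$ in the relevant norm. Note that
$\|Y\|_{C^3}\le K^{1/4+o(1)}$.

{\it Step 2}. Consider (i). By van der Corput's lemma,
$|\int_{-\pi}^\pi e^{i(x\sin t-nt)}dt|\le C|x|^{-1/3}$ uniformly in $n$. Expanding $v_0$ and $\psi_0$ in
Fourier series, we get $[v]_0+[\psi-(1-\eta)]_0\le CK^{-1/3}$. Hence, by \eqref{6.1},
\[
[vY(\xi,\xi^N)]_0\le[v]_0\,\|Y(\xi,\xi^N)\|\le K^{-1/3+1/4+o(1)}\to0 .
\]
The mass differs from $c_0(g)$ by at most $C\|g\|_{C^1}/N$, and $c_0(g)$ differs from
$(1-\eta)c_0(h)=m(1-\eta)^2$ by at most $CK^{-1/3}\|h\|$. Both bounds tend to $0$.

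{\it Step 3}. Consider (ii). We have $c_{jl}(Y)=0$ for $l\le0$, while
$(1+|j+lN|)(1+|j|)\ge N$ for $l\ge1$. Hence
$[Y(\xi,\xi^N)]_1\le N^{-1}\sum|c_{jl}(Y)|(1+|j|)\le C\|Y\|_{C^3}/N\to0$.
\end{proof}

Let $\mathcal C$ be the class of finite products $F=\Pi(\xi)\prod_jB_{m_j}(\overline\xi_j\xi)$, where
$m_j>0$, $\xi_j\in\T$, and $\Pi$ is holomorphic near $\overline\D$ with no zero in $\D$. Such a $\Pi$ is
outer, so that
\[
\mass(F):=\frac1{2\pi}\int_{-\pi}^\pi\log|F|\,dt-\log|F(0)|=\sum_jm_j .
\]
A {\it companion} of $F$ is a function $Q=\Pi(\xi)\prod_jB_{-n_j}(\overline\xi_j\xi)$ on $\T$, formed
from some representation of $F$, with $0<n_j<m_j$. Then $FQ\in H^\infty$.

\begin{lem}\label{ldense}
Let $F\in\mathcal C$ and $\delta>0$.

{\rm(i)} There are $G\in\mathcal C$ and a polynomial $P$ with $\|G-F\|<\delta$, $[PG-1]_0<\delta$, and
$\mass(G)>\mass(F)-\delta$.

{\rm(ii)} If $Q$ is a companion of $F$, then there are $G\in\mathcal C$, a companion $Q'$ of $G$, and a
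polynomial $P$ with $\|G-F\|<\delta$, $[PG-1]_1<\delta$, and $\|Q'-Q\|<\delta$.
\end{lem}

\begin{proof}
By Beurling's theorem, the polynomial multiples of $G$ are $L^2$-dense in $IH^2$, where $I$ is the inner
factor of $G$. So both assertions hold for $F=\Pi$, with $G=F$. They are invariant under rotation. They
also pass to products. Indeed, given $G',P'$ for the first factor, choose $G'',P''$ for the second with a
much smaller $\delta$, and use
\[
[P'G'P''G''-1]_p\le\|P'G'\|\,[P''G''-1]_p+[P'G'-1]_p .
\]
It remains to treat $F=B_m$. Note that $m_c=m$ for $c=1$.

(i) Fix $\eta$ with $m(1-\eta)^2>m-\delta$, and then take $\ell$ small. For $0<r<1$ let
\[
G(\xi)=(1-\xi)^7E(\xi)\,O(\xi)^7\,S[\psi h](\xi)\,S[h-\psi h](r\xi).
\]
The polynomial $O^7$ vanishes to order at least $7$ at each atom. Hence $G\in\mathcal C$, with inner factor
$S[\psi h]$. For fixed $\ell$, the derivatives of the last two factors on $\T$ are bounded, uniformly in $r$,
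by a constant times the inverse square of the distance to the atoms. Hence $G\to G_1$ in $C^1(\T)$ as
$r\uparrow1$. Now use Lemmas \ref{lspread} and \ref{lthin} (i).

(ii) Let $Q=B_{-n}$ with $0<n<m$. For small $\eta$ there is $c\in(-1,0)$ with $m_c=-n$. Then
$G_1\in\mathcal C$ has inner factor $S[h]$ and companion $G_c$. Use Lemmas \ref{lspread} and
\ref{lthin} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsharp}]
Let $p=0$ for (i) and $p=1$ for (ii).

{\it Step 1}. Start with $F_0=B_m(-\xi)$, which tends in norm to $(1+\xi)^7$ as $m\downarrow0$. Its companion
$Q_0=B_{-m/2}(-\xi)$ is not in $H^\infty$, because $(1+\xi)^7$ is outer. Fix a small $m$ and then a small
$\delta_0<m/2$. For $n\ge1$, obtain $F_n$ and $P_n$ (and $Q_n$ if $p=1$) by applying the corresponding part of
Lemma \ref{ldense} to $F_{n-1}$ with
\[
\delta=2^{-n}\delta_0\Big/\Bigl(1+\sum_{1\le j<n}\|P_j\|\Bigr).
\]
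Then $F_n$ converges in norm to some $F\in H^\infty$, as close to $(1+\xi)^7$ as we wish, and
\begin{equation}\label{6.4}
[P_nF-1]_p\le2^{1-n}\delta_0\to0 .
\end{equation}
If $p=0$, then $\mass(F)\ge\limsup_n\mass(F_n)\ge m/2$ by Fatou's lemma, since $F(0)\ne0$. So $F$ is not
outer. If $p=1$, then $Q_n$ converges in norm to some $Q$ with $FQ\in H^\infty$, and $Q\notin H^\infty$ if
$\delta_0$ is small.

{\it Step 2}. We make the coefficients nonnegative. Let $F^*(\xi)=\overline{F(\overline\xi)}$. The series
$FF^*$ has real coefficients and is close to $(1+\xi)^{14}$. So $FF^*=b_0+R_+-R_-$, where $b_0>1/2$, the series
$R_\pm$ have nonnegative coefficients and no constant term, and $\|R_-\|<1/2$. Hence
\[
T=\frac{FF^*}{b_0-R_-}=1+\frac{R_+}{b_0-R_-}
\]
has nonnegative coefficients and $\|T\|<\infty$. Let $f=f_p$ take the values $e^{-n}$, $n\ge0$, on
consecutive intervals of lengths $c_n(T)$. Then
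\[
\int\omega(|\log f|)ds=\|T\|,\qquad k_f^\pm=\sum_nc_n(T)\delta_{-n},\qquad M_f^\pm(z)=T(e^{-z}).
\]

{\it Step 3}. Consider the sequences $x=(x_j)_{j\ge0}$ with $|x|_p=\sum_j(1+j)^p|x_j|<\infty$. A function
$G\in H^\infty$ with $\|G\|<\infty$ acts on them by $(G\star x)_j=\sum_nc_n(G)x_{n+j}$. We have
$(GG')\star x=G\star(G'\star x)$ and $|(G\star x)_j|\le[G]_p|x|_p$. By \eqref{6.4}, $F\star x=0$ implies $x=0$.
The same is true of $F^*$, and hence of $T$. Taking $x_j=\xi_0^j$ with $\xi_0\in\D$, we see that $T$ has no zero
in $\D$.

Let $\sigma\in\mathcal M_p$ and $k_f^\pm*\sigma=0$. For a bounded Borel set $B$, the sequence $x_j=\sigma(B+j)$
satisfies $|x|_p<\infty$ and $T\star x=0$. Hence $\sigma=0$. By Lemma \ref{lred}, $\Psi_f$ is one-to-one on $\Lv_p$.

{\it Step 4}. Let $p=0$. Then $\Phi_f$ is one-to-one by Step 3 and Theorem \ref{tmain}. Since $T$ is not outer
in $\D$ and has no zeros, it has a nonconstant singular inner factor $S$. If $T(e^{-z})$ were outer in $\Sigma$,
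its factor $S(e^{-z})$ would be outer. This factor is bounded away from $0$ almost everywhere on
$\partial\Sigma$, so it would be bounded away from $0$ in $\Sigma$. That is impossible, because $S$ takes
arbitrarily small values near $\T$. This proves (i).

{\it Step 5}. Let $p=1$. Then $M_f^+$ is cyclic by Step 3 and Theorem \ref{tcyc}. Let $R\in H^\infty$ have boundary
function $TQ$, and let $\sum_{n\ge0}a_n\xi^n$ be the Taylor series of $R/T$, which converges in $\D$. The measure
\[
\sigma=\sum_{n\in\mathbb Z}c_n(Q)\delta_{-n}-\sum_{n\ge0}a_n\delta_{-n}
\]
is in $\mathcal M_0$, since $\sum|c_n(Q)|$ and $\sum|a_n|e^{-2n}$ are finite. It is nonzero, since $c_n(Q)\ne0$ for
some $n<0$. Convolution with $k_f^+$ takes each of the two sums to $\sum_nc_n(R)\delta_{-n}$. Hence
$k_f^+*\sigma=0$. By Lemma \ref{lred} and Theorem \ref{tmain}, $\Phi_f$ is not one-to-one. This proves (ii).
\end{proof}

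\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item J. M. Anderson, J. L. Fern\'andez, and A. L. Shields (1991). Inner functions and cyclic vectors in the
Bloch space. {\it Trans. Amer. Math. Soc.} {\bf323}, 429--448.
\item O. E. Barndorff-Nielsen, M. Maejima, and K. Sato (2006). Some classes of multivariate infinitely divisible
distributions admitting stochastic integral representations. {\it Bernoulli} {\bf12}, 1--33.
\item O. E. Barndorff-Nielsen, J. Rosi\'nski, and S. Thorbj\o rnsen (2008). General $\Upsilon$-transformations.
{\it ALEA} {\bf4}, 131--165.
\item L. Brown and B. Korenblum (1988). Cyclic vectors in $A^{-\infty}$. {\it Proc. Amer. Math. Soc.} {\bf102},
137--138.
\item T. Carleman (1944). {\it L'int\'egrale de Fourier et questions qui s'y rattachent}. Almqvist \& Wiksell,
Uppsala.
\item A. Dayan and D. Seco (2025). On the cyclic behavior of singular inner functions in Besov and sequence
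spaces. arXiv:2504.05208.
\item K. Dyakonov and D. Khavinson (2006). Smooth functions in star-invariant subspaces. {\it Contemp. Math.}
{\bf393}, 59--66.
\item J. B. Garnett (1981). {\it Bounded Analytic Functions}. Academic Press, New York.
\item J. Gl\"uck, S. Roth, and E. Spodarev (2022). A solution to a linear integral equation with an application
to statistics of infinitely divisible moving averages. {\it Scand. J. Stat.} {\bf49}; arXiv:1807.02003.
\item M. Jacobsen, T. Mikosch, J. Rosi\'nski, and G. Samorodnitsky (2009). Inverse problems for regular variation
of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws.
{\it Ann. Appl. Probab.} {\bf19}, 210--242.
\item Z. J. Jurek and W. Vervaat (1983). An integral representation for selfdecomposable Banach space valued
random variables. {\it Z. Wahrsch. Verw. Gebiete} {\bf62}, 247--262.
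\item B. Korenblum (1958). A generalization of Wiener's Tauberian theorem and harmonic analysis of rapidly
increasing functions (in Russian). {\it Trudy Moskov. Mat. Obshch.} {\bf7}, 121--148.
\item B. Korenblum (1977). A Beurling-type theorem. {\it Acta Math.} {\bf138}, 265--293.
\item A. Limani and B. Malman (2021). On model spaces and density of functions smooth on the boundary.
arXiv:2101.01746.
\item B. Nyman (1950). {\it On the one-dimensional translation group and semi-group in certain function spaces}.
Thesis, Uppsala.
\item J. Pedersen and O. Sauri (2015). On L\'evy semistationary processes with a gamma kernel. In {\it XI
Symposium on Probability and Stochastic Processes}, Birkh\"auser, 217--239.
\item J. W. Roberts (1985). Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$,
$0<p<1$. {\it Illinois J. Math.} {\bf29}, 25--38.
\item R. Salem (1953). Sur une proposition \'equivalente \`a l'hypoth\`ese de Riemann. {\it C. R. Acad. Sci.
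Paris} {\bf236}, 1127--1128.
\item K. Sato (2007). Transformations of infinitely divisible distributions via improper stochastic integrals.
{\it ALEA} {\bf3}, 67--110.
\item K. Sato (2010). Fractional integrals and extensions of selfdecomposability. In {\it L\'evy Matters I},
Lecture Notes in Math. {\bf2001}, Springer, 1--91.
\item B. A. Taylor and D. L. Williams (1970). Ideals in rings of analytic functions with smooth boundary values.
{\it Canad. J. Math.} {\bf22}, 1266--1283.
\end{list}}

\end{document}
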